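\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dis}{\mathrm{dis}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\odiam}{\mathrm{odiam}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\partk}{\mathrm{Part}_k}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mw}{\mathcal{M}_w}
\newcommand{\Mk}{\mathcal{M}_{k,w}}
\newcommand{\dgwp}{d_{\mathrm{GW}_p}}
\newcommand{\shatter}{\mathbf{Shatter}}
\newcommand{\sketch}{\mathbf{Sketch}}

\title{Sharp Dualities between Sketching and Clustering\\ of Metric Measure Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To sketch a metric measure space is to approximate it by a space with $k$ points. To cluster it is to cut it into $k$ blocks. M\'emoli, Sidiropoulos and Singhal proved that the two optimal costs agree within a factor of $2$ when sketches are measured in Sturm's distance. For the weaker Gromov-Wasserstein distance, defined by distortion, they found no general duality.

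We prove a duality for the weaker distance that holds for all compact spaces, all $k$ and all $1\le p<\infty$. The dual objective combines a $k$-means type cost in an auxiliary metric with a min-sum cost. The constants, $1/4$ and $1$, are optimal for it. We deduce a polynomial time algorithm that finds a $k$-point sketch within an absolute constant of the optimum, with $k$ part of the input. We also show that no non-degenerate objective depending only on the internal geometry of the blocks can be dual to this distance.

For Sturm's distance we refine the known duality to an equality. Finally, we determine the optimal H\"older exponent relating the two sketching objectives on spaces with doubling constant $2^N$. It is $p/(p+N)$, whereas the earlier bound had exponent $1/(5pN)$.
\end{abstract}

\tableofcontents

\section{Introduction and overview of our results}

A large dataset can be summarized by grouping its points, or by replacing it with a small dataset of similar shape. When two such methods are equivalent, the guarantees and algorithms known for one carry over to the other. M\'emoli, Sidiropoulos and Singhal \cite{MSS} call such an equivalence a \emph{duality}. This paper strengthens their duality theorem for metric measure spaces.

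\paragraph{Sketching.}
The quality of a sketch can be measured by Sturm's distance $\zeta_p$ \cite{Sturm} or by M\'emoli's distance $\dgwp\le\zeta_p$ \cite{Mem}. As in \cite{MSS}, we call the latter the \emph{weak} Gromov-Wasserstein distance. Apart from \cite{MSS}, the work closest to ours is that of Beier and Eckstein \cite{BE}. They study weak sketching for $p=2$, allowing any symmetric matrix in place of the metric of the sketch. For Euclidean data they compare it with Wasserstein quantization, with constants that depend on the measure. They also give a Lloyd-type algorithm whose cluster points are stationary. We are concerned with arbitrary spaces, universal constants and worst-case approximation factors.

\paragraph{Clustering.}
Two classical kinds of objective appear below. Center-based objectives, such as $k$-median and $k$-means, have constant factor approximation algorithms \cite{CGTS,Byrka}. The min-sum objective adds up all distances inside blocks. For general $k$, the best known polynomial time factor for it on $n$ points is $O(\log n)$ \cite{BFSS}; see \cite{KLRSZ} for a recent account.

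\paragraph{Duality between sketching and clustering.}
For metric spaces, Gromov-Hausdorff sketching costs exactly half as much as minimizing the largest diameter of a block \cite[Theorem 1.7]{MSS}. For metric measure spaces and finite $p$, the results of \cite{MSS} are weaker in two respects. The duality for $\zeta_p$ holds only up to a factor of $2$. For $\dgwp$ the proposed clustering objective is shown not to be dual, and no approximation algorithm is obtained. We resolve both points.

\subsection{Duality between clustering and sketching}

Throughout, $1\le p<\infty$ and $k\in\mathbb N$. An \emph{mm-space} $(X,d,\mu)$ is a compact metric space with a Borel probability measure of full support. We write $\Mw$ for the class of mm-spaces and $\Mk$ for those with at most $k$ points. The space $\Delta_m$ has $m$ points at mutual distance $1$, with uniform measure.

For a coupling $\pi$ of $\mu_X$ and $\mu_Y$, let $\dis_p(\pi):=\|d_X(x,x')-d_Y(y,y')\|_{L^p(\pi\otimes\pi)}$. The two distances are
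\[
\dgwp(X,Y):=\tfrac12\inf_\pi\dis_p(\pi),\qquad
\zeta_p(X,Y):=\inf_{\pi,\hat d}\|\hat d(x,y)\|_{L^p(\pi)},
\]
where $\hat d$ ranges over \emph{metric couplings}, that is, metrics on $X\sqcup Y$ extending $d_X$ and $d_Y$. They give the sketching objectives
\[
\sketch_{k,p}(X):=\inf_{M\in\Mk}\dgwp(X,M),\qquad
\sketch^S_{k,p}(X):=\inf_{M\in\Mk}\zeta_p(X,M).
\]

All partitions are finite, and their blocks are Borel sets of positive measure; a null block can be absorbed into another block. Let $\partk(X)$ be the set of partitions with at most $k$ blocks.

\begin{definition}[\textbf{Duality} \cite{MSS}]
Given a clustering cost function $\Phi(X,P)$, put $\shatter^\Phi_k(X):=\inf_{P\in\partk(X)}\Phi(X,P)$. We call $\Phi$ \emph{dual} to a sketching objective if there are $C_2\ge C_1>0$ such that this objective lies between $C_1\shatter^\Phi_k(X)$ and $C_2\shatter^\Phi_k(X)$ for all $X$ and $k$. If $C_1=C_2$, we speak of \emph{strict} duality.
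\end{definition}

Let $\mu_B:=\mu|_B/\mu(B)$ and $\diam_p(B):=\|d\|_{L^p(\mu_B\otimes\mu_B)}$. The cost functions of \cite{MSS} are
\[
\Phi_{p,q}(X,P):=\Big(\sum_{B\in P}\mu(B)\,\diam_p^q(B)\Big)^{1/q},\qquad
\Phi_{p,\infty}(X,P):=\max_{B\in P}\diam_p(B),
\]
with optimal values $\shatter_{k,p,q}(X)$. The duality theorem \cite[Theorem 1.13]{MSS} states that
\begin{equation}\label{eq:old}
\tfrac12\,\shatter_{k,p,p}(X)\le\sketch^S_{k,p}(X)\le\shatter_{k,p,p}(X).
\end{equation}

\subsection{Our results in the case of Sturm's distance}

Neither constant in \eqref{eq:old} can be improved (Example \ref{ex:old}). The gap disappears with a different notion of diameter.

\begin{definition}[\textbf{Outer $p$-diameter}]
A Borel function $f:B\to[0,\infty)$ is a \emph{majorant} on $B$ if $d(x,x')\le f(x)+f(x')$ for all $x,x'\in B$. Let $\odiam_p(B):=2\inf_f\|f\|_{L^p(\mu_B)}$, the infimum being over majorants, and let
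\[
\shatter^{\mathrm o}_{k,p}(X):=\inf_{P\in\partk(X)}\Big(\sum_{B\in P}\mu(B)\,\odiam_p^p(B)\Big)^{1/p}.
\]
\end{definition}

\begin{theorem}[Strict duality for Sturm's distance]\label{thm:sturm}
For all $X\in\Mw$, $k$ and $p$,
\[
\sketch^S_{k,p}(X)=\tfrac12\,\shatter^{\mathrm o}_{k,p}(X).
\]
Moreover $\diam_p\le\odiam_p\le2\,\diam_p$, so this equality implies \eqref{eq:old}.
\end{theorem}

\subsection{Our results in the case of the weak distance}

The weak distance regards two points as close when their distances to most other points are nearly equal. This suggests changing the metric.

\begin{definition}[\textbf{Profile metric and profile cost}]
The \emph{profile metric} of $X\in\Mw$ is
\[
\rho(x,x'):=\|d(x,\cdot)-d(x',\cdot)\|_{L^p(\mu)},
\]
and $X^\flat:=(X,\rho,\mu)$. Put $a(B):=\iint_{B\times B}d^p\,d\mu\,d\mu=\mu(B)^2\diam_p^p(B)$. For a partition $P$, define
\[
R(P):=\Phi_{p,p}(X^\flat,P),\qquad
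A(P):=\Big(\sum_{B\in P}a(B)\Big)^{1/p},\qquad
\Gamma(P):=\big(R(P)^p+A(P)^p\big)^{1/p}.
\]
We call $\Gamma$ the \emph{profile cost} and set $\shatter^\Gamma_{k,p}(X):=\inf_{P\in\partk(X)}\Gamma(P)$.
\end{definition}

We have $\rho\le d$, and $\rho(x,x')>0$ for $x\ne x'$ because $\mu$ has full support. By compactness $\rho$ and $d$ induce the same topology, so $X^\flat\in\Mw$. Thus $R$ is the cost in \eqref{eq:old} evaluated on $X^\flat$, while $A$ is a min-sum cost on $X$. The following is our main result.

\begin{theorem}[Duality for the weak distance]\label{thm:main}
For all $X\in\Mw$, $k$ and $p$,
\[
\tfrac14\,\shatter^\Gamma_{k,p}(X)\le\sketch_{k,p}(X)\le\shatter^\Gamma_{k,p}(X).
\]
Both constants are the best possible among constants independent of $X$, $k$ and $p$.
\end{theorem}

For $p=1$, the metric $\rho$ is the neighborhood distance of Lov\'asz and Szegedy \cite{LS} applied to the kernel $d$. The idea that clustering the rows of a matrix yields a good block approximation is known from co-clustering \cite{ADK,PHG}. Here the diagonal blocks must be approximated by zero. This produces the term $A$, which cannot be omitted (Remark \ref{rem:A}).

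We also sharpen the comparison between the two sketching objectives. Recall that $X$ has \emph{doubling constant} $C$ if $\mu(B_X(x,2r))\le C\mu(B_X(x,r))$ for all closed balls.

\begin{theorem}\label{thm:doubling}
Let $X\in\Mw$ have doubling constant $C=2^N$ and diameter $D>0$. Every $Y\in\Mw$ with $\dgwp(X,Y)\le D$ satisfies
\[
\zeta_p(X,Y)\le4\,D^{\frac N{p+N}}\,\dgwp(X,Y)^{\frac p{p+N}}.
\]
Consequently, for all $k$,
\[
\sketch_{k,p}(X)\le\sketch^S_{k,p}(X)\le4\,D^{\frac N{p+N}}\,\sketch_{k,p}(X)^{\frac p{p+N}}.
\]
For every integer $C\ge2$ and every $p$, the exponent $\frac p{p+N}$ is optimal in both statements.
\end{theorem}

The bound in \cite[Theorem 1.14]{MSS}, which rests on an estimate from \cite{Mem}, has exponent $1/(5pN)$ and assumes $\sketch_{k,p}(X)<2^{-5}$.

\subsection{Computational considerations and results}

A \emph{$k$-sketch} of $X$ is a space $M\in\Mk$ together with a coupling $\pi$ of $\mu$ and $\mu_M$. Its \emph{cost} is $\frac12\dis_p(\pi)$. A \emph{center map} for a partition $P$ is a map $c:X\to X$ that is constant on each block. Let $\opt_{k,p}(X)$ be the infimum of $\|d(x,c(x))\|_{L^p(\mu)}$ over all $P\in\partk(X)$ and their center maps. This is the $k$-median objective for $p=1$, and the square root of the $k$-means objective for $p=2$. On $X^\flat$ we write
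\[
Q(c):=\|\rho(x,c(x))\|_{L^p(\mu)}.
\]

Since $\Gamma$ contains a min-sum term, Theorem \ref{thm:main} does not by itself give an algorithm. We show that this term can be ignored while clustering and dealt with afterwards.

\begin{theorem}[Approximation of the weak sketch]\label{thm:alg}
Let $X\in\Mw$ be finite and $k\le|X|$. Given $P\in\partk(X)$ and a center map with $Q(c)\le\alpha\,\opt_{k,p}(X^\flat)$, one can compute in polynomial time a $k$-sketch of cost at most
\[
(120\alpha+48)\,\sketch_{k,p}(X).
\]
Such a pair $(P,c)$ with $\alpha=8$ can be computed in deterministic polynomial time.
\end{theorem}

The algorithm solves one linear program and performs polynomially many arithmetic operations, comparisons and $p$-th powers. For rational input and a fixed integer $p$, this is polynomial time in the Turing model. To our knowledge, no constant factor approximation of $\sketch_{k,p}$ was known for finite $p$.

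\subsection{Impossibility results}

The profile cost of a block depends on the points outside it. This cannot be avoided. Call $\Phi$ \emph{intrinsic} if $\Phi(X,P)=\Phi(X',P')$ whenever a measure preserving bijection $X\to X'$ maps each block of $P$ isometrically onto a block of $P'$. Call $\Phi$ \emph{non-degenerate} if there is $\kappa>0$ such that $\Phi(X,P)\ge\kappa\,\diam_1(B)$ whenever $B\in P$ and $\mu(B)\ge\frac12$. The min-sum cost and all the $\Phi_{p,q}$ have both properties.

\begin{theorem}\label{thm:imp}
For every finite $p$, no intrinsic non-degenerate clustering cost function is dual to $\sketch_{k,p}$.
\end{theorem}

The case $\Phi=\Phi_{p,\infty}$ was proved in \cite[Theorem 3.7]{MSS}.

\subsection{Organization}

Section \ref{sec:sturm} proves Theorem \ref{thm:sturm}. Section \ref{sec:weak} proves Theorems \ref{thm:main} and \ref{thm:alg}. Doubling spaces are treated in Section \ref{sec:doubling}, and intrinsic cost functions in Section \ref{sec:imp}.

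\section{The case of Sturm's distance}\label{sec:sturm}

In this section we prove Theorem \ref{thm:sturm}. One inequality is the Voronoi argument of \cite{MSS}. The other uses the classical hyperconvexity of $\ell^\infty$ \cite{AP}. Bounding a kernel by $f(x)+f(x')$ is also the idea behind the m-norm of \cite{VZP}. We begin with a variable-width form of the standard gluing of two spaces along a relation.

\begin{lemma}\label{lem:glue}
Let $\pi$ be a coupling of $\mu_X$ and $\mu_Y$ concentrated on a Borel set $S\subset X\times Y$. Let $h:S\to[0,\infty)$ be Borel, and suppose that
\[
|d_X(x,x')-d_Y(y,y')|\le h(x,y)+h(x',y')\quad\text{for all }(x,y),(x',y')\in S.
\]
Then $\zeta_p(X,Y)\le\|h\|_{L^p(\pi)}$.
\end{lemma}

\begin{proof}
For $\eps>0$, $x\in X$ and $y\in Y$, put
\[
\hat d(x,y):=\eps+\inf_{(u,v)\in S}\big(d_X(x,u)+h(u,v)+d_Y(v,y)\big).
\]
This is positive and $1$-Lipschitz in each variable. For $(u,v),(u',v')\in S$, the hypothesis gives
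\[
d_X(x,x')\le d_X(x,u)+h(u,v)+d_Y(v,y)+d_Y(y,v')+h(u',v')+d_X(u',x').
\]
Hence $d_X(x,x')\le\hat d(x,y)+\hat d(x',y)$. By symmetry, $d_Y(y,y')\le\hat d(x,y)+\hat d(x,y')$. So $\hat d$ defines a metric coupling, and $\hat d\le h+\eps$ on $S$. Now let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sturm}]
Take $M\in\Mk$, a coupling $\pi$ and a metric coupling $\hat d$. Assign each $x\in X$ to its $\hat d$-nearest point of $M$, breaking ties by a fixed order. Then $f(x):=\min_{y\in M}\hat d(x,y)$ is a majorant on each cell. Absorb the null cells into another cell, and reset $f$ to $\diam(X)$ on them. The resulting $P\in\partk(X)$ satisfies
\[
\sum_{B\in P}\mu(B)\,\odiam_p^p(B)\le2^p\int f^p\,d\mu\le2^p\int\hat d^{\,p}\,d\pi .
\]
Therefore $\shatter^{\mathrm o}_{k,p}(X)\le2\,\sketch^S_{k,p}(X)$.

Conversely, take $P\in\partk(X)$ and a function $f$ on $X$ that is a majorant on each block. For $B\in P$, define $g_B\in\ell^\infty(X)$ by $g_B(z):=\inf_{x'\in B}(d(x',z)+f(x'))$. For $x,x'\in B$ and $z\in X$ we have
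\[
g_B(z)\le d(x,z)+f(x),\qquad d(x,z)\le f(x)+f(x')+d(x',z).
\]
Thus $\|d(x,\cdot)-g_B\|_\infty\le f(x)$. Let $\phi(x):=g_B$ for $x\in B$. Give $M:=\phi(X)$ the sup metric and the measure $\phi_\#\mu$. Since $x\mapsto d(x,\cdot)$ is an isometric embedding,
\[
\big|d(x,x')-\|\phi(x)-\phi(x')\|_\infty\big|\le f(x)+f(x')\quad\text{for all }x,x'\in X.
\]
Lemma \ref{lem:glue}, applied to the graph of $\phi$, gives $\zeta_p(X,M)\le\|f\|_{L^p(\mu)}$. Taking the infimum over $f$ and $P$ proves the equality.

Finally, Minkowski's inequality gives $\diam_p\le\odiam_p$. It also shows that $x\mapsto\|d(x,\cdot)\|_{L^p(\mu_B)}$ is a majorant on $B$, and this majorant has norm $\diam_p(B)$.
\end{proof}

\begin{example}[The constants in \eqref{eq:old} are optimal for every $p$]\label{ex:old}
Take $m$ disjoint pairs of points with the uniform measure. Put partners at distance $b\in\{1,2\}$ and all other distinct points at distance $1$. Every majorant has mean at least $b/2$, and the constant $b/2$ is a majorant. So $\sketch^S_{1,p}=b/2$, whereas $\shatter_{1,p,p}\to1$ as $m\to\infty$.
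\end{example}

\section{The case of the weak Gromov-Wasserstein distance}\label{sec:weak}

In this section we prove the duality, show that its constants are optimal, and then give the algorithm. For a partition $P$, let
\[
\nu_P:=\sum_{B\in P}\mu(B)\,\mu_B\otimes\mu_B .
\]
Both marginals of $\nu_P$ equal $\mu$, and $R(P)=\|\rho\|_{L^p(\nu_P)}$. As in \cite[Theorem 3.22]{MSS},
\begin{equation}\label{eq:center}
R(P)\le2Q(c)\ \text{ for every center map $c$ of $P$},\qquad
\opt_{k,p}(Y)\le\shatter_{k,p,p}(Y)\ \text{ for }Y\in\Mw .
\end{equation}
The first inequality follows from the triangle and Minkowski inequalities. For the second, draw the center of each block $B$ at random from $\mu_B$.

\subsection{The duality between $\sketch_{k,p}$ and $\shatter^\Gamma_{k,p}$}

We first pass from sketches to clusterings. For a Borel map $\phi:X\to M$, write
\[
\dis_p(\phi):=\|d(x,x')-d_M(\phi(x),\phi(x'))\|_{L^p(\mu\otimes\mu)}.
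\]
The next lemma replaces a coupling by a map. Results of this kind are known for semi-relaxed Gromov-Wasserstein problems \cite{CNW}; we prove the form that we need.

\begin{lemma}\label{lem:round}
For every $k$-sketch $(M,\pi)$ of $X$ and $\eps>0$, there is a Borel map $\phi:X\to M$ whose nonempty fibers have positive measure and which satisfies $\dis_p(\phi)\le\dis_p(\pi)+\eps$.
\end{lemma}

\begin{proof}
Cut $X$ into finitely many nonempty Borel cells $E_s$ of diameter at most $\eps/4$, and pick $x_s\in E_s$. Let $d':=d(x_s,x_t)$ on $E_s\times E_t$, so that $|d-d'|\le\eps/2$. Independently for each cell of positive measure, let $\phi$ send all of $E_s$ to $y\in M$ with probability $\pi(E_s\times\{y\})/\mu(E_s)$.

Consider the integral of $|d'-d_M(\phi,\phi)|^p$ over $E_s\times E_t$. For $s=t$ it is zero. For $s\ne t$, its expectation is the integral of $|d'-d_M|^p$ against $\pi\otimes\pi$ over $(E_s\times M)\times(E_t\times M)$. So some outcome satisfies
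\[
\|d'-d_M(\phi,\phi)\|_{L^p(\mu\otimes\mu)}\le\|d'-d_M\|_{L^p(\pi\otimes\pi)} .
\]
Replacing $d'$ by $d$ changes each side by at most $\eps/2$. Send the null cells to any value already taken.
\end{proof}

\begin{lemma}\label{lem:fibers}
Let $O\in\partk(X)$ consist of the nonempty fibers of such a map $\phi$. Then $A(O)\le\dis_p(\phi)$ and $\Gamma(O)\le2\,\dis_p(\phi)$.
\end{lemma}

\begin{proof}
Put $u(x,z):=d(x,z)-d_M(\phi(x),\phi(z))$. Let $W$ be the integral of $|u|^p$ over the pairs with $\phi(x)\ne\phi(z)$. Then $\dis_p(\phi)^p=A(O)^p+W$, which gives the first claim. Next,
\[
R(O)^p=\iint|d(x,z)-d(x',z)|^p\,d\mu(z)\,d\nu_O(x,x').
\]
If $z$ lies in the block of $x$ and $x'$, the integrand is at most $d(x,x')^p$. These triples contribute at most $A(O)^p$. Otherwise we write the integrand as
\[
|u(x,z)-u(x',z)|^p\le2^{p-1}\big(|u(x,z)|^p+|u(x',z)|^p\big),
\]
so the remaining triples contribute at most $2^pW$. Hence $\Gamma(O)^p\le2A(O)^p+2^pW\le2^p\dis_p(\phi)^p$.
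\end{proof}

In the opposite direction, we allow a block to be represented by several points. The algorithm will need this freedom.

\begin{definition}[\textbf{Averaging map}]
Let $P$ be a partition. \emph{Multiplicities} for $P$ are positive integers $n=(n_B)_{B\in P}$ with $\sum_Bn_B\le k$, such that $n_B=1$ whenever $a(B)=0$. The space $M(P,n)$ has the points $(B,s)$ for $B\in P$ and $1\le s\le n_B$, with masses $\mu(B)/n_B$. Two distinct points $(B,s)$ and $(B',s')$ are at distance
\[
\bar d(B,B'):=\iint d(x,y)\,d\mu_B(x)\,d\mu_{B'}(y).
\]
This space is coupled to $X$ by $\pi_{P,n}(E\times\{(B,s)\}):=\mu(E\cap B)/n_B$.
\end{definition}

\begin{lemma}\label{lem:avg}
The pair $(M(P,n),\pi_{P,n})$ is a $k$-sketch of $X$, and
\[
\dis_p(\pi_{P,n})^p\le2^pR(P)^p+\sum_{B\in P}\frac{a(B)}{n_B}.
\]
\end{lemma}

\begin{proof}
Integrating the triangle inequality for $d$ gives the triangle inequality for $\bar d$, for any three blocks, distinct or not. Also $\bar d(B,B')>0$ unless $B=B'$ and $a(B)=0$. So $M(P,n)\in\Mk$.

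The pairs sent to a common point of $M(P,n)$ contribute $\sum_Bn_B\cdot a(B)/n_B^2$ to $\dis_p(\pi_{P,n})^p$. The other pairs contribute at most $\|d-\bar d\|^p_{L^p(\mu\otimes\mu)}$, where $\bar d$ is viewed as a step function on $X\times X$. Let $(x,x')$ and $(y,y')$ be independent with law $\nu_P$. Then $\bar d(x,y)$ is the conditional expectation of $d(x',y')$ given $(x,y)$. The inequalities of Jensen and Minkowski give
\begin{align*}
\|d-\bar d\|_p&\le\|d(x,y)-d(x',y')\|_p\\
&\le\|d(x,y)-d(x',y)\|_p+\|d(x',y)-d(x',y')\|_p=2R(P).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:round} and \ref{lem:fibers}, for every $\eps>0$ there is $O\in\partk(X)$ with
\begin{equation}\label{eq:O}
A(O)\le2\,\sketch_{k,p}(X)+\eps,\qquad R(O)\le\Gamma(O)\le4\,\sketch_{k,p}(X)+\eps .
\end{equation}
This proves the lower bound. For any $P\in\partk(X)$, Lemma \ref{lem:avg} with all $n_B=1$ gives a $k$-sketch of cost at most $\Gamma(P)$. This proves the upper bound. Examples \ref{ex:upper} and \ref{ex:lower} below show that the constants are optimal.
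\end{proof}

\subsection{The constants are optimal}

In both examples, $X=\{1,\dots,k\}\times\{0,1\}$ carries the uniform measure and $L:=k^2$. Let $P_\ast$ be the partition into the pairs $\{(i,0),(i,1)\}$. Partners will be at distance $1$, and points of different pairs at distance $L$ or $L+1$. Any such choice is a metric.

Every $P\in\partk(X)$ other than $P_\ast$ has a block that meets two pairs. Hence
\begin{equation}\label{eq:mix}
A(P)^p\ge2L^p/(2k)^2\ge\tfrac12\qquad\text{for }P\ne P_\ast .
\end{equation}

\begin{example}[The constant $1$]\label{ex:upper}
Let $p=1$, and let $d((i,s),(j,t)):=L+s$ for $i<j$. Then $\rho((i,0),(i,1))=(k-i+1)/k$. So $R(P_\ast)=\frac{k+1}{4k}$ and $A(P_\ast)=\frac1{2k}$, which gives $\shatter^\Gamma_{k,1}(X)\le\frac{k+3}{4k}$.

Let $\phi$ map $X$ to a space with at most $k$ points. If its fiber partition is not $P_\ast$, then $\dis_1(\phi)\ge\frac12$ by \eqref{eq:mix} and Lemma \ref{lem:fibers}. Suppose that it is $P_\ast$. On each product of two pairs, $d_M(\phi,\phi)$ is constant, while $d$ takes two values that differ by $1$, equally often. Again $\dis_1(\phi)\ge\frac12$. By Lemma \ref{lem:round}, $\sketch_{k,1}(X)\ge\frac14$. Thus $\sketch_{k,1}/\shatter^\Gamma_{k,1}\ge k/(k+3)$, which tends to $1$.
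\end{example}

\begin{example}[The constant $1/4$]\label{ex:lower}
Let $p$ be an integer, let $k=2^p$, and let $d((i,s),(j,t)):=L+|s-t|$ for $i\ne j$. Partners have profile distance $1$, so $R(P_\ast)^p=\frac12$. With \eqref{eq:mix}, this gives $\shatter^\Gamma_{k,p}(X)\ge2^{-1/p}$.

Let $\phi$ collapse the pairs to $k$ points at mutual distance $L+\frac12$. Then $\dis_p(\phi)^p\le2^{-p}+\frac1{2k}=\frac32\,2^{-p}$. Thus $\sketch_{k,p}/\shatter^\Gamma_{k,p}\le3^{1/p}/4$, which tends to $1/4$ as $p\to\infty$.
\end{example}

\subsection{A polynomial time approximation of $\sketch_{k,p}$}

A good clustering of $X^\flat$ may have blocks with large $a(B)$. By Lemma \ref{lem:avg} we can compensate with large multiplicities, provided that points are freed by merging other blocks. We will show that enough cheap merges always exist.

Our merging rule is the nearest-neighbor step in the $k$-median rounding of Charikar, Guha, Tardos and Shmoys \cite{CGTS}. Let $P=\{B_1,\dots,B_\ell\}$ with $\ell\ge2$, and let $c$ be a center map with value $c_i$ on $B_i$. Put
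\[
\eta_i:=\min_{j\ne i}\rho(c_i,c_j),\qquad e_i:=\mu(B_i)\,\eta_i^p .
\]

\begin{lemma}\label{lem:merge}
For each integer $0\le t\le\ell$, one can construct in polynomial time a coarsening $P_t$ of $P$ with $\ell-\lceil t/2\rceil$ blocks, and a center map $c^t$ for it, such that
\[
Q(c^t)\le Q(c)+\Big(\sum_i\theta_ie_i\Big)^{1/p}
\quad\text{for all $\theta\in[0,1]^\ell$ with $\sum_i\theta_i\ge t$.}
\]
\end{lemma}

\begin{proof}
Let $\sigma(i)$ be the least $j\ne i$ with $\rho(c_i,c_j)=\eta_i$. Since $\eta_{\sigma(i)}\le\eta_i$, the value $\eta$ is constant on each cycle of $\sigma$. The tie-breaking rule then gives $\sigma^2(i)\le i$ on the cycle, and so $\sigma^2(i)=i$ there. All cycles therefore have length two, and the edges $\{i,\sigma(i)\}$ form a forest. Color this forest properly with two colors.

Among the $t$ indices with the smallest $e_i$, choose a set $U$ of $\lceil t/2\rceil$ indices of one color. For $i\in U$ we have $\sigma(i)\notin U$. Merge each such $B_i$ into $B_{\sigma(i)}$, keeping the center $c_{\sigma(i)}$. Minkowski's inequality gives $Q(c^t)\le Q(c)+(\sum_{i\in U}e_i)^{1/p}$. Finally, the sum of the $t$ smallest $e_i$ is at most $\sum_i\theta_ie_i$.
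\end{proof}

For the analysis, fix a comparison partition $O\in\partk(X)$. Write $O(z)$ for the block containing $z$, and put $m(z):=\mu(O(z))$. Define a measure $\lambda$ on $X$ by
\[
\lambda(B):=\int_B\frac{d\mu(z)}{m(z)}=\sum_{E\in O}\frac{\mu(B\cap E)}{\mu(E)} .
\]
It counts, fractionally, the blocks that $O$ spends on $B$, and $\lambda(X)\le k$. The first lemma below says that multiplicities comparable to $\lambda(B)$ suffice. The second says that blocks with small $\lambda(B)$ are cheap to merge.

\begin{lemma}\label{lem:split}
Every partition $P'$ satisfies
\[
\sum_{B\in P'}\frac{a(B)}{\lambda(B)}\le2^p\big(A(O)+R(P')\big)^p .
\]
\end{lemma}

\begin{proof}
Put $s(z):=\big(\int_{O(z)}d(z,u)^p\,d\mu(u)\big)^{1/p}$, so that $\|s\|_{L^p(\mu)}=A(O)$. For all $x,x',z,u$,
\[
d(x,x')\le2d(z,u)+|d(x,u)-d(z,u)|+|d(x',u)-d(z,u)| .
\]
Taking the $L^p(\mu|_{O(z)})$ norm in $u$ gives
\[
m(z)^{1/p}\,d(x,x')\le2s(z)+\rho(x,z)+\rho(x',z).
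\]
Now take the $L^p$ norm in $(x,x',z)$ with respect to $\sum_{B\in P'}\mu(B)\,\mu_B^{\otimes3}$. We obtain
\[
\Big(\sum_{B\in P'}\diam_p^p(B)\int_Bm\,d\mu\Big)^{1/p}\le2A(O)+2R(P').
\]
By the Cauchy-Schwarz inequality, $\int_Bm\,d\mu\ge\mu(B)^2/\lambda(B)$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:deficit}
With $P$, $c$ and $e_i$ as above,
\[
\sum_i(1-\lambda(B_i))_+\,e_i\le\big(R(O)+2Q(c)\big)^p .
\]
\end{lemma}

\begin{proof}
We have $\nu_O(B_i\times B_i)=\sum_{E\in O}\mu(B_i\cap E)^2/\mu(E)\le\mu(B_i)\lambda(B_i)$. Hence
\[
\nu_O\big(B_i\times(X\setminus B_i)\big)\ge\mu(B_i)\,(1-\lambda(B_i))_+ .
\]
These sets are disjoint, and $\rho(c(x),c(x'))\ge\eta_i$ on the $i$-th one. So the sum in the lemma is at most $\|\rho(c(x),c(x'))\|^p_{L^p(\nu_O)}$. Now apply Minkowski's inequality to
\[
\rho(c(x),c(x'))\le\rho(c(x),x)+\rho(x,x')+\rho(x',c(x')).\qedhere
\]
\end{proof}

We also need an initial clustering. The next lemma is the rounding argument of \cite{CGTS}, written out for general $p$ and arbitrary weights.

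\begin{lemma}\label{lem:lp}
For finite $X$, one can compute in polynomial time $P\in\partk(X)$ and a center map $c$ with $Q(c)\le8\,\opt_{k,p}(X^\flat)$.
\end{lemma}

\begin{proof}
Use variables $\xi_{xu},w_u$ for $x,u\in X$, and put $r(x)^p:=\sum_u\xi_{xu}\rho(x,u)^p$. Minimize $\sum_x\mu(x)r(x)^p$ subject to
\[
\sum_u\xi_{xu}=1,\qquad0\le\xi_{xu}\le w_u,\qquad\sum_uw_u\le k.
\]
Every center map with at most $k$ values gives a feasible solution. So an optimal solution satisfies $\|r\|_{L^p(\mu)}\le\opt_{k,p}(X^\flat)$.

Scan the points in order of increasing $r$. If an earlier center lies within profile distance $4r(x)$ of $x$, let $c(x)$ be such a center. Otherwise make $x$ a center and put $c(x):=x$. This produces centers $c_1,\dots,c_\ell$ and blocks $B_i=c^{-1}(c_i)$, with $Q(c)\le4\|r\|_p$ and $r(c(x))\le r(x)$. If $\ell\le k$, we are done.

Suppose that $\ell>k$. By construction, $\eta_i>4r(c_i)$. Let $\tau_i$ be the sum of $\xi_{c_iu}$ over all $u$ with $\rho(c_i,u)\ge\eta_i/2$. Markov's inequality gives $\tau_i\eta_i^p\le2^pr(c_i)^p$, and so $\tau_i\le\frac12$. The open $\rho$-balls of radius $\eta_i/2$ around the $c_i$ are disjoint, so $\sum_i(1-\tau_i)\le\sum_uw_u\le k$. Thus the numbers $\theta_i:=2\tau_i\in[0,1]$ have sum at least $t:=2(\ell-k)$, and
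\[
\sum_i\theta_ie_i\le2^{p+1}\sum_i\mu(B_i)\,r(c_i)^p\le4^p\|r\|_p^p .
\]
Lemma \ref{lem:merge} now gives a partition with $k$ blocks and $Q(c^t)\le8\|r\|_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
The last assertion is Lemma \ref{lem:lp}. Given $(P,c)$ with $\ell\le k$ blocks, the algorithm is as follows.
\begin{enumerate}
\item Form $P_0,\dots,P_\ell$ by Lemma \ref{lem:merge}. If $\ell=1$, use only $P_0:=P$ and $c^0:=c$.
\item For each $P_t$, find multiplicities $n$ minimizing $\sum_{B\in P_t}a(B)/n_B$. This is a dynamic program over the blocks and the number of points used.
\item Among the sketches $(M(P_t,n),\pi_{P_t,n})$, return one of least cost.
\end{enumerate}

Let $O$ satisfy \eqref{eq:O}. Put $\Theta:=\sum_{B\in P}(1-\lambda(B))_+$ and $t:=\lfloor\Theta\rfloor\le\ell$. If $\ell=1$, then $\Theta=t=0$. We bound the cost of the sketch built on $P_t$. By \eqref{eq:center} and Lemmas \ref{lem:merge} and \ref{lem:deficit},
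\begin{equation}\label{eq:Rt}
R(P_t)\le2Q(c^t)\le6Q(c)+2R(O).
\end{equation}

Let $j:=k-|P_t|\ge\lceil t/2\rceil$ be the number of spare points. Merging blocks cannot increase $\sum_B(1-\lambda(B))_+$. Therefore
\[
\sum_{B\in P_t}(\lambda(B)-1)_+=\lambda(X)-|P_t|+\sum_{B\in P_t}(1-\lambda(B))_+\le j+\Theta<j+t+1\le3j+1 .
\]
Set $n_B:=1+\lfloor(\lambda(B)-1)_+/3\rfloor$. The integer $\sum_B(n_B-1)$ is less than $j+\frac13$, so $\sum_Bn_B\le k$. Also $\lambda(B)<3n_B+1\le4n_B$. Reset $n_B$ to $1$ where $a(B)=0$. These are valid multiplicities, and Lemma \ref{lem:split} gives
\[
\sum_{B\in P_t}\frac{a(B)}{n_B}\le4\cdot2^p\big(A(O)+R(P_t)\big)^p .
\]
The multiplicities found in step 2 satisfy the same bound. By Lemma \ref{lem:avg} and \eqref{eq:Rt}, the output has cost at most
\[
R(P_t)+4\big(A(O)+R(P_t)\big)\le30\,Q(c)+10\,R(O)+4\,A(O).
\]

The algorithm does not depend on $O$, so we may let $\eps\to0$ in \eqref{eq:O}. The cost is then at most $30\,Q(c)+48\,\sketch_{k,p}(X)$. Finally, \eqref{eq:center} and Theorem \ref{thm:main} give
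\[
\opt_{k,p}(X^\flat)\le\shatter_{k,p,p}(X^\flat)\le\shatter^\Gamma_{k,p}(X)\le4\,\sketch_{k,p}(X),
\]
so $Q(c)\le4\alpha\,\sketch_{k,p}(X)$.
\end{proof}

\section{Relating the weak and strong sketching objectives}\label{sec:doubling}

In this section we prove Theorem \ref{thm:doubling}. Averaging over a small ball turns an integral bound on the distortion into the pointwise bound required by Lemma \ref{lem:glue}.

\begin{lemma}\label{lem:ball}
Suppose that every closed ball of radius $r$ in $X$ has measure at least $\beta>0$. Then every $Y\in\Mw$ satisfies
\[
\zeta_p(X,Y)\le r+2\beta^{-1/p}\,\dgwp(X,Y).
\]
\end{lemma}

\begin{proof}
Fix a coupling $\pi$. For $z=(x,y)$ and $z'=(x',y')$, let $T(z,z'):=|d_X(x,x')-d_Y(y,y')|$. Put $F(z):=\|T(z,\cdot)\|_{L^p(\pi)}$, so that $\|F\|_{L^p(\pi)}=\dis_p(\pi)$. For every $w=(u,v)\in X\times Y$,
\[
T(z,z')\le d_X(x,u)+d_Y(y,v)+T(w,z')\le2d_X(x,u)+T(z,w)+T(z',w).
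\]
Average this with respect to $\pi$ over $w\in B_X(x,r)\times Y$, a set of measure at least $\beta$. H\"older's inequality gives
\[
T(z,z')\le2r+\beta^{-1/p}\big(F(z)+F(z')\big).
\]
Apply Lemma \ref{lem:glue} with $S=X\times Y$ and $h=r+\beta^{-1/p}F$, and take the infimum over $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:doubling}]
Let $0<r\le2D$, and let $i\ge0$ be the least integer with $2^ir\ge D$. Then $2^i\le2D/r$, so every ball of radius $r$ has measure at least $C^{-i}\ge(r/2D)^N$. With $\delta:=\dgwp(X,Y)\le D$, Lemma \ref{lem:ball} gives
\[
\zeta_p(X,Y)\le r+2\delta\,(2D/r)^{N/p}.
\]
If $\delta>0$, choose $r=2D(\delta/D)^{p/(p+N)}$, which makes both terms equal to $r$. If $\delta=0$, let $r\to0$. This proves the first statement. The second follows by taking the infimum over $Y\in\Mk$, since $\sketch_{k,p}(X)\le D/2$ and $\dgwp\le\zeta_p$.

For optimality, let $X=\{1,\dots,C\}^{\mathbb N}$ with the uniform product measure. Let $d(x,x')=2^{-i}$, where $i$ is the length of the longest common prefix. Then $D=1$ and $X$ has doubling constant $C$. Take $k=C^n$.

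Let $\phi$ send each sequence to its prefix of length $n$, with distinct prefixes metrized by the same rule. It distorts only the pairs with equal prefixes. These have measure $C^{-n}$ and distance at most $2^{-n}$. Hence
\[
\sketch_{k,p}(X)\le\dis_p(\phi)\le2^{-n(p+N)/p}.
\]
On the other hand, any $k$ centers meet at most half of the cylinders of length $n+1$. A point of any other such cylinder is at distance at least $2^{-n}$ from every center. So $\opt_{k,p}(X)\ge2^{-n-1}$, and \eqref{eq:old} and \eqref{eq:center} give
\[
\sketch^S_{k,p}(X)\ge2^{-n-2}\ge\tfrac14\,\sketch_{k,p}(X)^{p/(p+N)} .
\]
Letting $n\to\infty$ excludes every larger exponent in the second statement, and hence in the first.
\end{proof}

\section{Impossibility results for intrinsic clustering costs}\label{sec:imp}

To prove Theorem \ref{thm:imp}, we start from a cheap clustering of $\Delta_m$ and randomize the distances between its blocks. An intrinsic cost does not change, but the new space has no good sketch.

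\begin{proof}[Proof of Theorem \ref{thm:imp}]
Suppose that $\Phi$ is intrinsic, non-degenerate, and dual to $\sketch_{k,p}$ with constants $C_1,C_2$. Fix $k$ so large that $\gamma:=k^{-1/p}/C_1$ satisfies $\gamma<\kappa/2$ and $C_2\gamma<1/40$. Let $m\ge4k$ be a large multiple of $k$.

A map $\Delta_m\to\Delta_k$ with fibers of equal size shows that $\sketch_{k,p}(\Delta_m)\le\frac12k^{-1/p}$. By duality, some $P\in\partk(\Delta_m)$ has $\Phi(\Delta_m,P)\le\gamma$. A block of measure at least $\frac12$ would have $\diam_1\ge\frac12$, contradicting $\gamma<\kappa/2$. So all blocks of $P$ have measure less than $\frac12$.

Define $X$ on the same points, with the same measure. Keep the distances inside the blocks of $P$, and draw the distance of every other unordered pair independently and uniformly from $\{1,2\}$. Every outcome is a metric space with $\Phi(X,P)=\Phi(\Delta_m,P)$. Hence
\[
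\sketch_{k,p}(X)\le C_2\gamma<1/40 .
\]

Fix $x\ne x'$. At least $m/2-1$ points $z\ne x'$ lie outside the block of $x$. For these $z$, the events $d(x,z)\ne d(x',z)$ are independent and have probability $\frac12$. By Hoeffding's inequality, $\rho(x,x')^p<\frac15$ has probability $e^{-\Omega(m)}$. For large $m$, a union bound therefore gives an outcome with $\rho(x,x')^p\ge\frac15$ for all $x\ne x'$.

For every $P'\in\partk(X)$, the diagonal has $\nu_{P'}$-measure $|P'|/m\le\frac14$. So $R(P')^p\ge\frac1{10}$ for this outcome. Theorem \ref{thm:main} gives $\sketch_{k,p}(X)\ge1/40$, a contradiction.
\end{proof}

\begin{remark}\label{rem:A}
Theorem \ref{thm:imp} shows that $A$ alone is not dual to $\sketch_{k,p}$. Neither is $R$. On $\Delta_m$ we have $\rho=(2/m)^{1/p}d$, so $R(P)\to0$ uniformly as $m\to\infty$. However, $A(P)^p\ge\frac1k-\frac1m$ for all $P\in\partk(\Delta_m)$. By Theorem \ref{thm:main}, $\sketch_{k,p}(\Delta_m)$ stays bounded away from zero for fixed $k$.
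\end{remark}

\section{Discussion}

Both Gromov-Wasserstein sketching objectives are dual to clustering objectives whose $p$-th powers are sums over blocks. For Sturm's distance the duality is strict and the cost is intrinsic. For the weak distance a non-degenerate dual cost must take the surrounding space into account, and sketching reduces, up to a constant factor, to center-based clustering in the profile metric.

Several questions remain. The constants in Theorem \ref{thm:main} are optimal uniformly in $p$, but we have not determined both of them for each fixed $p$. We do not know whether another natural clustering cost is strictly dual to the weak objective. We have not tried to optimize the factor $120\alpha+48$, and the best factor achievable in polynomial time is open.

\end{document}
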